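# Lipschitz core allocations in one pass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumabe and Yoshida proved that the matching game has a polynomial-time $(\frac12-\varepsilon)$-approximate core allocation with Lipschitz constant $O(1/\varepsilon)$. We give a short proof that yields the factor $\frac12$ and Lipschitz constant $3$. It rests on one observation: the local-ratio update for weighted matching does not increase $\ell_1$ distances. We also reprove their companion theorem on minimum spanning tree games, with the exact core and Lipschitz constant $1$.

## 1. Introduction

Let $V$ be a set of $n\ge1$ agents, and write $x(S)=\sum_{v\in S}x_v$. Graphs are finite and loopless, edge weights $w\in\mathbb R_{\ge0}^E$ are nonnegative, and $\|\cdot\|$ is the $\ell_1$ norm. An allocation rule $w\mapsto x(w)\in\mathbb R^V_{\ge0}$ on a fixed graph is *$L$-Lipschitz* if $\|x(w)-x(w')\|\le L\|w-w'\|$ for all $w,w'$.

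In the **matching game** on $G=(V,E)$, the value $\nu(S)$ of a coalition $S$ is the maximum weight of a matching in $G[S]$. For $\alpha\le1$, a vector $x$ is in the *$\alpha$-core* if $x(V)=\nu(V)$ and $x(S)\ge\alpha\nu(S)$ for all $S\subseteq V$.

In the **minimum spanning tree (MST) game** on $G=(V\cup\{r\},E)$, the root $r$ is adjacent to every agent. The cost $c(S)$ is the minimum weight of a spanning tree of $G[S\cup\{r\}]$. For $\alpha\ge1$, a vector $x$ is in the *$\alpha$-core* if $x(V)=c(V)$ and $x(S)\le\alpha c(S)$ for all $S\subseteq V$. The $1$-core is the *core*.

Passing from $w$ to $w'$ changes the weight of any edge set by at most $\|w-w'\|$. Hence $\nu(V)$ and $c(V)$ are $1$-Lipschitz functions of $w$.

### Previous results

Kumabe and Yoshida [1, Theorems 1.4 and 1.5] gave polynomial-time rules with the following guarantees:

- For the matching game and each $\varepsilon\in(0,\frac12]$, the $(\frac12-\varepsilon)$-core with Lipschitz constant $O(1/\varepsilon)$.
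- For the MST game, the $4$-core with Lipschitz constant $O(1)$.

I know of no later improvement or simplification. Without any continuity requirement, the best possible factor for matching games is $\frac23$ [2, 3].

The matching proof in [1] rounds the weights to a randomly shifted geometric grid and runs the greedy algorithm. It traces a changed weight along an alternating path or cycle, and bounds the probability that a rounded weight changes. It then integrates over the shift, rescales, and shows how to compute the integral. The MST proof uses the same rounding, together with a case analysis of changes to an auxiliary tree.

### What is new

**Theorem 1.** *The matching game has a deterministic polynomial-time $3$-Lipschitz rule whose output is in the $\frac12$-core.*

This implies the matching theorem of [1] for every $\varepsilon\in(0,\frac12]$, since the $\frac12$-core lies in the $(\frac12-\varepsilon)$-core and $3\le 3/(2\varepsilon)$. The proof uses no rounding, randomness, sorting or alternating paths. Its only outside ingredient is that $\nu(V)$ is computable in polynomial time [4]. Every rule needs this, because its payments sum to $\nu(V)$.

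The update we use is the local-ratio step [5], in the vertex-potential form of Paz and Schwartzman [6]. Its approximation guarantee, claims (a) and (b) below, is known; see Ghaffari and Wajc [7]. We reprove it, replacing the usual stack of edges by a loop invariant. The new points are the stability estimate (c) and its use for core allocations.

**Theorem 2.** *The MST game has a deterministic polynomial-time $1$-Lipschitz rule whose output is in the core.*

This implies the MST theorem of [1]. The constant $1$ is optimal, as the game with one agent shows. The rule is the known *folk rule*, whose core membership and monotonicity in the weights are also known [8, 9, 10]. Our only addition is the remark that monotonicity forces the Lipschitz bound. We give a complete proof.

The appendix, which neither theorem needs, gives short proofs of the two remaining theorems of [1], on the Shapley value.

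## 2. Proof of Theorem 1

Fix any order of the edges, independent of the weights.

> **Rule.** Start with $y=0\in\mathbb R^V$. For each edge $e=uv$ in turn, add
> $$g=\max\{0,\;w_e-y_u-y_v\}$$
> to both $y_u$ and $y_v$. At the end, put $s=\nu(V)-\frac12y(V)$ and pay each agent $v$
> $$x_v=\frac{y_v}{2}+\frac sn .$$

We prove three claims about the final vector $y$.

**(a) $y(S)\ge\nu(S)$ for all $S\subseteq V$.**

Once $e=uv$ has been processed, $y_u+y_v\ge w_e$. The entries of $y$ are nonnegative and never decrease. Sum this inequality over a maximum-weight matching of $G[S]$.

**(b) $y(V)\le2\nu(V)$.**

This is the case $S=V$ of the invariant
$$y(S)-y(V\setminus S)\le2\nu(S)\qquad\text{for all }S\subseteq V,$$
which holds at the start. Processing $e=uv$ increases the left side only if $g>0$ and $u,v\in S$. In that case put $T=S\setminus\{u,v\}$. In terms of the old $y$, the new left side is
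$$y(T)-y(V\setminus T)+2(y_u+y_v+g)\;\le\;2\nu(T)+2w_e\;\le\;2\nu(S).$$
The first inequality uses the invariant for $T$ and $y_u+y_v+g=w_e$. The second holds because $e$ can be added to any matching of $G[T]$.

**(c) If the weights $w'$ produce $y'$, then $\|y-y'\|\le2\|w-w'\|$.**

Run the rule on $w$ and $w'$ side by side. Just before $e=uv$ is processed, put
$$a=y_u-y'_u,\qquad b=y_v-y'_v,\qquad \delta=w_e-w'_e.$$
The function $t\mapsto\max\{0,t\}$ is nondecreasing and $1$-Lipschitz, so $g-g'=\theta(\delta-a-b)$ for some $\theta\in[0,1]$. The step therefore replaces $a$ and $b$ by
$$(1-\theta)a-\theta b+\theta\delta\qquad\text{and}\qquad(1-\theta)b-\theta a+\theta\delta .$$
Their absolute values sum to at most $|a|+|b|+2|\delta|$. No other coordinate changes, so the step increases $\|y-y'\|$ by at most $2|w_e-w'_e|$. Sum over the edges.

**Conclusion.** By definition $x(V)=\nu(V)$. By (b), $s\ge0$. Hence $x\ge0$, and (a) gives $x(S)\ge\frac12y(S)\ge\frac12\nu(S)$. So $x$ is in the $\frac12$-core.

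Since $\nu(V)$ is $1$-Lipschitz, $|s-s'|\le\|w-w'\|+\frac12\|y-y'\|$. By (c),
$$\|x-x'\|\le\tfrac12\|y-y'\|+|s-s'|\le\|y-y'\|+\|w-w'\|\le3\|w-w'\|.$$

The rule takes $O(n+|E|)$ arithmetic operations and one computation of $\nu(V)$. For rational weights all numbers have polynomial length, because each $y_v$ is an integer combination of the weights and lies in $[0,2\nu(V)]$. ∎

## 3. Proof of Theorem 2

For $t\ge0$, let $G_t$ be the graph on $V\cup\{r\}$ formed by the edges of weight at most $t$. Charge one unit to each component of $G_t$ that avoids $r$, split equally among its members. That is, if $C$ is the component of agent $v$, put $p_v(t)=1/|C|$ when $r\notin C$, and $p_v(t)=0$ otherwise.

> **Rule.** Agent $v$ pays $\displaystyle x_v=\int_0^\infty p_v(t)\,dt$.

The integrand changes only at edge weights and vanishes for $t\ge\max_e w_e$. So $x_v$ is a sum of at most $|E|$ terms, computable in polynomial time.

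**Core.** Fix $S\subseteq V$ and a minimum spanning tree $T$ of $G[S\cup\{r\}]$. Let $k(t)$ be the number of edges of $T$ heavier than $t$, so that $\int_0^\infty k(t)\,dt=c(S)$.

Deleting these edges splits $T$ into $k(t)+1$ subtrees. Each is connected in $G_t$, and one contains $r$. Thus at most $k(t)$ charged components meet $S$, and
$$\sum_{v\in S}p_v(t)\le k(t).$$
For $S=V$, the subtrees are exactly the components of $G_t$, since an edge of $G_t$ joining two of them could replace a heavier edge of $T$. So equality holds in that case. Integrating gives $x(S)\le c(S)$ and $x(V)=c(V)$.

**Lipschitz bound.** Raising weights can only shrink the component of $v$ in $G_t$, so it cannot decrease $p_v(t)$. Hence $z\ge w$ implies $x(z)\ge x(w)$ coordinatewise. Writing $c_w$ for the cost under weights $w$, we get
$$\|x(z)-x(w)\|=c_z(V)-c_w(V)\le\|z-w\|.$$
For arbitrary $w,w'$, let $z$ be their coordinatewise maximum. The triangle inequality gives
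$$\|x(w)-x(w')\|\le\|z-w\|+\|z-w'\|=\|w-w'\|.\qquad∎$$

## Appendix: the Shapley value

For $h:2^V\to\mathbb R$ with $h(\emptyset)=0$, the Shapley value $\phi_v(h)$ is the expectation of $h(P\cup\{v\})-h(P)$, where $P$ is the set of predecessors of $v$ in a uniformly random order. Three facts follow directly from this definition.

- The map $\phi$ is linear.
- If $h$ is monotone and $\{0,1\}$-valued, then $\phi(h)\ge0$ and $\|\phi(h)\|=h(V)\le1$.
- For $T\neq\emptyset$, let $u_T(S)$ be the indicator of $T\subseteq S$. Then $\phi_v(u_T)$ is $1/|T|$ for $v\in T$ and $0$ otherwise.

**Proposition 3** ([1, Theorem 1.7]). *The Shapley value of the MST game is $2$-Lipschitz.*

*Proof.* By changing one coordinate at a time, it suffices to consider raising a single weight $w_f$ by $\delta>0$. The equality case in Section 3, applied to $G[S\cup\{r\}]$, gives
$$c(S)=\int_0^\infty(\kappa_t(S)-1)\,dt,$$
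where $\kappa_t(S)$ counts the components of $G_t[S\cup\{r\}]$.

The graph $G_t$ changes only for $t\in[w_f,w_f+\delta)$, where it loses $f$. For such $t$, the count $\kappa_t(S)$ rises by $A(S)-B_t(S)$. Here $A(S)$ indicates that both ends of $f$ lie in $S\cup\{r\}$, and $B_t(S)$ indicates that they are moreover connected in $G_t[S\cup\{r\}]-f$. Both indicators are monotone and vanish at $\emptyset$, so $\|\phi(A-B_t)\|\le2$. Integrating over $t$ bounds the change in the Shapley value by $2\delta$. ∎

**Proposition 4** ([1, Theorem 1.6]). *On the path with an even number $n\ge4$ of vertices, the Shapley value of the matching game has Lipschitz constant $\Omega(\log n)$.*

*Proof.* Number the vertices $1,\dots,n$ along the path and give every edge weight $1$. Raise the weight of $f=\{2,3\}$ to $2$. The increase $h(S)$ in $\nu(S)$ is $1$ if $f$ lies in a maximum-cardinality matching of $G[S]$, and $0$ otherwise. When $2,3\in S$, we have $h(S)=0$ exactly if the component of $f$ in $G[S]$ is $\{1,\dots,k\}$ with $k$ even. Therefore
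$$h=u_{\{2,3\}}-\sum_{k=4}^n(-1)^k\,u_{\{1,\dots,k\}}.$$
For even $i\ge4$, pair consecutive terms and use $\frac1k-\frac1{k+1}\ge\frac12\big(\frac1k-\frac1{k+2}\big)$ to obtain
$$-\phi_i(h)=\sum_{k=i}^n\frac{(-1)^k}{k}\ge\frac12\Big(\frac1i-\frac1n\Big)+\frac1n>\frac1{2i}.$$
Summing over these $i$ gives $\|\phi(h)\|=\Omega(\log n)$. ∎

This argument also repairs a slip in the arXiv version of [1]. The proof of its Lemma 5.1 assigns probability $1/(i+1)$ to the event that $1,\dots,i-1$ precede $i$ and $i+1$ follows $i$. That probability is $1/(i(i+1))$. As shown above, the theorem itself is correct.
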